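\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, fullpage}

\title{Exact isoperimetric inequalities for Hamming balls \\ and for layers of hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{claim}{Claim}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\left\lvert#1\right\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}

\maketitle

\begin{abstract}
We prove an analog of Harper's theorem for the $n$-dimensional Hamming ball of radius $pn$, where $0<p<1/2$ and $n$ is large. Explicit half-spaces, whose densities are $O(1/\sqrt n)$ apart, are the only sets of their size with the smallest vertex boundary. The same method proves the Bollob\'as--Leader conjecture at a similar sequence of sizes in every layer of the hypercube away from its two ends, and it gives a two-sided Kruskal--Katona theorem.
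\end{abstract}

\section{Introduction}

An isoperimetric inequality says the most when it identifies the sets of least boundary. For a set $X$ of vertices of a graph, let $\bd X$ consist of the vertices outside $X$ that are adjacent to $X$. Call $X$ \emph{optimal} if no set of the same size has a smaller vertex boundary. The model result is Harper's theorem \cite{Harper}: the family $\B_n(R)$ of subsets of $[n]$ with at most $R$ elements is optimal in the hypercube $Q_n$.

Our main subject is the \emph{Hamming ball} $B_n(R)$, the subgraph of $Q_n$ induced on $\B_n(R)$. Jiang and Yehudayoff \cite{JY} asked which sets are optimal in it. For $\eps n\le R\le n/2$ and densities bounded away from $0$ and $1$, they determined the smallest boundary up to a constant factor: it has order $\abs{\B_n(R)}/\sqrt n$.

We give an exact answer in terms of the \emph{half-spaces}
\[
  \cH(k,c) := \{X\subseteq[n] : \ell_k(X)>c\},
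  \quad\text{where } \ell_k(X):=\abs{X\cap[k]}-\abs{X\setminus[k]}.
\]
A \emph{copy} of a family is its image under a permutation of $[n]$.

\begin{theorem}[Optimal sets in Hamming balls]\label{thm:ball}
For every $\eps>0$, the following holds for all sufficiently large $n$. Suppose that $p:=R/n\in[\eps,1/2-\eps]$, and that $c$ is an integer with $c\not\equiv R\pmod 2$ and $\abs c\le\sqrt n/\eps$. Let $k$ be an integer nearest to
\[
  \frac n2+\frac{1+p}{4p(2-p)}\,c.
\]
Then $\cH(k,c)\cap\B_n(R)$ is optimal in $B_n(R)$, and every optimal set of its size is a copy of it.
\end{theorem}

Write $\varphi$ for the standard Gaussian density and $\Psi(\zeta):=\int_\zeta^\infty\varphi$. The set in Theorem~\ref{thm:ball} has density $\Psi(\zeta)+O(1/\sqrt n)$, where $\zeta=\frac{3c}{4-2p}\sqrt{\frac{1-p}{pn}}$. Thus every fixed density in $(0,1)$ is within $O(1/\sqrt n)$ of one covered by the theorem, which is also the spacing of the balls in Harper's theorem. For even $n$ and odd $R$, the case $c=0$ shows that cutting $B_n(R)$ into two equal parts requires the removal of exactly $\sum_{i<R/2}\binom{n/2}{i}^2$ vertices.

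In a Gaussian half-space, the least boundary is attained by cutting with a perpendicular hyperplane (see the discussion in \cite{JY}). This would correspond to $k=n/2$. Our cuts are perpendicular in the limit, but they carry a tilt proportional to $c$. As a result, the sets in Theorem~\ref{thm:ball} are not nested.

The lack of nested solutions is a known obstacle in the \emph{Johnson graph}. Its vertex set is the layer $\cS_n(r)$ of all $r$-subsets of $[n]$, and two sets are adjacent if they share $r-1$ elements. A folklore conjecture recorded by Bollob\'as and Leader \cite{BL} predicts that, for every size, some optimal set lies between two consecutive half-spaces with the same $k$. Christofides, Ellis and Keevash \cite{CEK} found the smallest boundary up to a constant factor at constant density. Diego, Serra and Vena \cite{DSV} found optimal sets of many small sizes. For fixed $r$, an asymptotic solution follows from Harper's work on Hamming graphs, as shown by Lin, Wang, Zhang and Zhou \cite{LWZZ}. We prove the conjecture exactly at the following sizes. Taking complements covers $n/2\le r\le(1-\eps)n$ as well.

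\begin{theorem}[Optimal sets in Johnson graphs]\label{thm:johnson}
For every $\eps>0$, the following holds for all sufficiently large $n$. Suppose that $p:=r/n\in[\eps,1/2]$, and that $c$ is an integer with $c\equiv r\pmod 2$ and $\abs c\le\sqrt n/\eps$. Let $k$ be an integer nearest to
\[
  \frac n2-\frac{1-2p}{p(1+p)}\,c.
\]
Then $\cH(k,c)\cap\cS_n(r)$ is optimal in the Johnson graph, and every optimal set of its size is a copy of it.
\end{theorem}

The third result concerns the lower and upper shadows $\bd^-\A\subseteq\cS_n(r-1)$ and $\bd^+\A\subseteq\cS_n(r+1)$ of a family $\A\subseteq\cS_n(r)$. The Kruskal--Katona theorem minimizes each of them separately. The local expansion theorem of \cite{JY} shows that they cannot both be very small, and Bashov \cite{Bashov} showed that minimizing their total size has no nested solution in general. We show that half-spaces describe the trade-off between the two shadows exactly.

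\begin{theorem}[Two-sided Kruskal--Katona theorem]\label{thm:shadow}
For every $\eps>0$, the following holds for all sufficiently large $n$. Suppose that $\eps n\le r,k\le(1-\eps)n$, and that $\cH:=\cH(k,c)\cap\cS_n(r)$ has density between $\eps$ and $1-\eps$. Then there is $\mu>0$ such that every $\A\subseteq\cS_n(r)$ of size $\abs\cH$, other than a copy of $\cH$, satisfies
\[
  \abs{\bd^-\A}+\mu\abs{\bd^+\A}>\abs{\bd^-\cH}+\mu\abs{\bd^+\cH}.
\]
In particular, $\abs{\bd^-\A}>\abs{\bd^-\cH}$ or $\abs{\bd^+\A}>\abs{\bd^+\cH}$.
\end{theorem}

\begin{remark}
We do not determine the optimal sets of intermediate sizes. Nor do we treat densities tending to $0$ or $1$, or Hamming balls of radius $n/2-o(n)$.
\end{remark}

All three proofs minimize the boundary minus a concave function of the volume. A shifted minimizer can be made more symmetric at either end of $[n]$ by a random move. The move preserves the expected volume and lowers the expected size of a shadow, while concavity charges for the variance of the volume. We show in Section~\ref{sec:symmetry} that both moves can fail only if the family is already symmetric in two complementary blocks, or if its boundary is much larger than that of a half-space. The moves are randomized versions of the pushing--pulling method that Ahlswede and Khachatrian \cite{AK} introduced for intersecting families. Studying the minimizers of a penalized functional is a familiar device in geometric analysis; see \cite{BBJ} for the Gaussian case.

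\section{Optimal sets in Hamming balls}\label{sec:ball}

To prove each theorem, we take any sequence of instances with $n\to\infty$ and establish the conclusion along a subsequence. We may therefore assume that every bounded parameter converges. Implicit constants may depend on the sequence, but not on $n$. There is always an integer $R$ such that $p:=R/n$ has a limit in $(0,1)$. Put $q:=1-p$ and $N_r:=\binom nr$. The Gaussian profile $I:=\varphi\circ\Psi^{-1}$ satisfies $I(0)=I(1)=0$, $I\le2/5$ and $I''=-1/I$.

For a family $\A$ of subsets of $[n]$, put $\A_r:=\A\cap\cS_n(r)$ and
\[
  \alpha_r:=\frac{\abs{\A_r}}{N_r},\qquad
  \sigma_r:=\frac{\abs{\bd_{Q_n}\A\cap\cS_n(r)}}{N_r},\qquad
  \delta_r^\pm:=\frac{\abs{\bd^\pm\A_r}}{N_{r\pm1}}-\alpha_r .
\]
The normalized matching property says that $\delta_r^\pm\ge0$. Clearly
\begin{equation}\label{eq:pair}
  \sigma_r\ge\alpha_{r+1}-\alpha_r+\delta^-_{r+1}
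  \quad\text{and}\quad
  \sigma_{r+1}\ge\alpha_r-\alpha_{r+1}+\delta^+_r .
\end{equation}
Suppose that $c\equiv r\pmod2$, that $\cH(k,c)\cap\cS_n(r)$ is neither empty nor the whole layer, and that $\ell_k=c$ on a proportion $h$ of this layer. Removing or adding a random element shows that for this half-space
\begin{equation}\label{eq:half-shadow}
  \delta_r^-=\frac{r-c}{2r}\,h\quad\text{and}\quad\delta_r^+=\frac{2k-r-c}{2(n-r)}\,h.
\end{equation}

For $i<j$, the \emph{shift} $s_{ij}$ replaces $j$ by $i$ in each member of a family whenever this produces a new set of the same size. A family fixed by all shifts is \emph{shifted}, and finitely many shifts make any family shifted. It is standard \cite{Frankl} that $\bd^\pm s_{ij}\A_r\subseteq s_{ij}\bd^\pm\A_r$. As $s_{ij}$ respects inclusion of families, the same holds for closed neighborhoods in $Q_n$ and in the Johnson graph. So shifts preserve each $\alpha_r$ and increase no $\sigma_r$ or $\delta_r^\pm$.

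We now describe the functional to be minimized. It is specified by the following data, which may depend on $n$.
\begin{itemize}
\item Sets $W\subseteq U\subseteq\{0,\dots,n\}$ such that $r=R+O(1)$ for all $r\in W$.
\item Weights $x_r,y_r\ge0$ for $r\in W$, whose sums converge to limits $x,y$ with $xy\ge3/5$.
\item Weights $w_r,z_r\ge0$ for $r\in U$, with $\sum z_r=1$ and $z_r>0$ for $r\notin W$.
\item Real numbers $\nu_r$ for $r\in W$, and a function $J(t)=2I(t)-t^2/10+(\text{an affine function of }t)$.
\end{itemize}
For $\A\subseteq\bigcup_{r\in U}\cS_n(r)$, define the \emph{volume}, the \emph{perimeter} and the \emph{energy} by
\begin{gather*}
  \alpha:=\sum_{r\in U}z_r\alpha_r,\qquad
  P:=\sqrt{pqn}\,\Big(\sum_{r\in W}(x_r\delta_r^-+y_r\delta_r^+)+\sum_{r\in U}w_r\sigma_r\Big),\\
  E:=P-J(\alpha)-n^{1/4}\sum_{r\in W}(\alpha_r-\alpha-\nu_r)^2 .
\end{gather*}
The last term serves to make different layers move together. Shifts do not increase the energy. The following theorem is proved in Section~\ref{sec:symmetry}.

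\begin{theorem}[Symmetry of minimizers]\label{thm:symmetry}
Let $\A$ be a shifted family of minimum energy among all subfamilies of $\bigcup_{r\in U}\cS_n(r)$. Suppose that $\alpha$ and all $\alpha_r$ with $r\in W$ converge to the same $\beta\in(0,1)$, and that $P\le2I(\beta)+o(1)$. Then, for large $n$, the family $\A$ is invariant under the permutations preserving $[k]$, for some $k$ with $k/n$ bounded away from $0$ and $1$.
\end{theorem}

To compare half-spaces with one another, we use the coordinates
\[
  \theta:=\frac{2k}n-1,\qquad \zeta:=\frac{c-\theta R}{s},\qquad\text{where }s:=\sqrt{pq(1-\theta^2)n}.
\]
The next lemma is a routine use of Stirling's series, and we defer its proof to Appendix~\ref{sec:stirling}.

\begin{lemma}\label{lem:smooth}
For $0\le d\le\log^2n$, there are functions $h_d$ and $v_d$ of $(\theta,\zeta)$ that are smooth and satisfy the following, uniformly in $d$, on every compact subset of $(-1,1)\times\mathbb R$ once $n$ is large.
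\begin{enumerate}
\item[(a)] Let $k,c$ be integers with $c\not\equiv R\pmod 2$. Up to $O(n^{-20})$, the density of $\cH(k,c)$ in $\cS_n(R-d)$ is $v_d$ for even $d$ and $v_d-h_d/2$ for odd $d$. For odd $d$, the density of $\{\ell_k=c\}$ in this layer is $h_d$.
\item[(b)] With $\tau:=(2p-1)/3$,
\begin{align*}
  h_d&=\frac{2\varphi(\zeta)}s\Big(1+\frac\theta s\big(\tau(\zeta^3-3\zeta)-d\zeta\big)+\frac{e_d}n+O\big((d+1)^9n^{-3/2}\big)\Big),\\
  v_d&=\Psi(\zeta)+\frac{\theta\varphi(\zeta)}s\big(\tau(\zeta^2-1)-d\big)+\frac{e'_d}n+O\big((d+1)^9n^{-3/2}\big),
\end{align*}
where $e_d,e_d'=O((d+1)^9)$ are even in $\theta$. These bounds also hold for derivatives of any fixed order.
\end{enumerate}
\end{lemma}

The next lemma handles the symmetric families produced by Theorem~\ref{thm:symmetry}. In the rest of this section, $\bd$ refers to $B_n(R)$.

\begin{lemma}\label{lem:grid}
Suppose that $\lim p<1/2$, that $\theta$ is bounded away from $\pm1$, that $\zeta=O(1)$, and that $c\not\equiv R\pmod2$. Put $\cH:=\cH(k,c)\cap\B_n(R)$. If $\A\subseteq\B_n(R)$ is invariant under the permutations preserving $[k]$, and $\A_R=\cH_R$, then
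\[
  \abs{\bd\A}\ge\abs{\bd\cH}+\Omega(1)\abs{\A\triangle\cH}.
\]
\end{lemma}

\begin{proof}
Fix $\eta>0$ with $1+\eta<\lim q/p$. Put $\cO:=\B_n(R)\setminus(\A\cup\bd\A)$ and $\D:=\bd\A\setminus\bd\cH$, and note that $\bd\cH=\{X\in\B_n(R):\ell_k(X)=c\}$. The \emph{cell} $(a,b)$ consists of the $\binom ka\binom{n-k}b$ sets with $a$ elements in $[k]$ and $b$ outside it. Each of $\A$, $\bd\A$ and $\cO$ is a union of cells.

Consider a cell $(a,b)$ of $\A$ with $a-b\in\{c-1,c\}$. Since $\A_R=\cH_R$, we have $b<R-a$. Also
\[
  b+(R-a)\le R-c+1=(2p+o(1))(n-k).
\]
So $(a,R-a)$ is a nonempty cell, and it lies outside $\A$. Hence some cell $(a,b')$ with $b<b'\le R-a$ lies in $\bd\A$. It has $\ell_k<c$, so it lies in $\D$. Since $b<b'<n-k-b$ and $b\le(p+o(1))(n-k)$, it is at least $1+\eta$ times as large as $(a,b)$.

Similarly, consider a cell $(a,b)$ of $\cO$ with $a-b\in\{c,c+1\}$. Then $a<R-b$ and $a+(R-b)=(2p+o(1))k$, and the cell $(R-b,b)$ lies in $\A$. So some cell $(a',b)$ with $a'>a$ and $\ell_k>c$ lies in $\D$, and it is at least $1+\eta$ times as large as $(a,b)$.

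Distinct cells with $a-b=c$ give distinct cells of $\D$. Therefore $\abs{\bd\cH\setminus\bd\A}\le\abs\D/(1+\eta)$, and so $\abs{\bd\A}-\abs{\bd\cH}=\Omega(\abs\D)$. It remains to show that $\abs{\A\triangle\cH}=O(\abs\D)$.

Put $\F:=(\A\cap\{\ell_k\le c\})\cup(\cO\cap\{\ell_k\ge c\})$, so that $\A\triangle\cH\subseteq\F\cup\D$. By the above, at most $2\abs\D$ members of $\F$ have $\abs{\ell_k-c}\le1$. The other members form a family $\F'\subseteq\B_n(R-1)$ whose upper shadow lies in $\F\cup\D$. The normalized matching property now gives
\[
  (1+\eta)\abs{\F'}\le\abs{\bd^+\F'}\le\abs{\F'}+3\abs\D,
\]
and so $\abs\F=O(\abs\D)$.
\end{proof}

Finally, we need to undo shifts. The proof is in Section~\ref{sec:unique}.

\begin{lemma}\label{lem:unshift}
Let $\cH$ be the extremal family named in Theorem~\ref{thm:ball}, \ref{thm:johnson} or \ref{thm:shadow}. Suppose that $s_{ij}\A$ is a copy of $\cH$, and that $\A$ has the same boundary size as $\cH$ (for Theorem~\ref{thm:shadow}, the same two shadow sizes). Then $\A$ is a copy of $\cH$.
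\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Denote the family in the statement by $\cH^*$. Denote its parameters by $k^*,c^*,\theta^*$ and its density by $\alpha^*$. Then $\theta^*=O(n^{-1/2})$, and $\alpha^*$ is bounded away from $0$ and $1$. In this proof, a half-space means $\cH(k,c)\cap\B_n(R)$ with $c\not\equiv R\pmod2$ and with $(\theta,\zeta)$ in a compact set.

\paragraph{The perimeter.} Put $N:=\abs{\B_n(R)}$, $M:=N_{R-1}+N_{R-3}+\cdots$ and $\rho:=p/q$. We have $N_{R-d}\le\rho^dN_R$, and equality holds up to a factor $1+O(d^2/n)$ when $d\le\log^2n$. Hence $M=\Theta(N)$, and we can fix $L$ such that $T:=\{R-1,R-3,\dots,R-2L+1\}$ satisfies $\sum_{r\in T}N_r\ge0.9M$. For $\A\subseteq\B_n(R)$, define $\alpha:=\abs\A/N$ and
\[
  \Lambda:=\sum_{r\in T}N_r\big(\sigma_r+\sigma_{r+1}-\delta^-_{r+1}-\delta_r^+\big),
  \qquad
  P:=\frac{\sqrt{pqn}}M\big(\abs{\bd\A}-0.9\Lambda\big).
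\]
Since $N_r\le N_{r+1}$ for $r<R$, the perimeter has the required form, with $W=\{R-2L+1,\dots,R\}$ and $x=y\ge0.81$. By \eqref{eq:pair}, $0\le\Lambda\le\abs{\bd\A}$.

For a half-space and $r\in T$, we have $\sigma_{r+1}=0$, and both inequalities in \eqref{eq:pair} are equalities. So $\Lambda=0$. Put $a_d:=N_{R-d}/M$ and $b_d:=N_{R-d}/N$. By Lemma~\ref{lem:smooth}, the perimeter and the volume of a half-space are, up to $O(n^{-10})$,
\[
  \tilde P:=\sqrt{pqn}\sum_{d\text{ odd}}a_dh_d
  \quad\text{and}\quad
  \tilde\alpha:=\tilde V-\frac12\sum_{d\text{ odd}}b_dh_d,
  \quad\text{where }\tilde V:=\sum_db_dv_d,
\]
and the sums run over $d\le\log^2n$. As $\tilde\alpha=\Psi(\zeta)+O(n^{-1/2})$, also after differentiation, we may use $(\theta,\tilde\alpha)$ as coordinates. Then $\tilde P=F(\theta,\tilde\alpha)$, where
\begin{equation}\label{eq:F}
  F(\theta,t)=\frac{2I(t)}{\sqrt{1-\theta^2}}+O(n^{-1/2}),
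\end{equation}
again also after differentiation. The value of $k^*$ is explained by the following claim.

\begin{claim}\label{cl:critical}
$\abs{F_\theta(\theta^*,\alpha^*)}\le(4+o(1))I(\alpha^*)/n$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:critical}]
Since $\tilde V-\tilde\alpha$ is a constant multiple of $\tilde P$, we have $F_\theta=(\tilde P_\theta\tilde V_\zeta-\tilde P_\zeta\tilde V_\theta)/\tilde\alpha_\zeta$. Put $\bar a:=\sum_{d\text{ odd}}da_d$ and $\bar b:=\sum_d db_d$. At $\theta=O(n^{-1/2})$, the $\theta$-derivatives of the even functions $e_d,e'_d$ are $O((d+1)^9n^{-1/2})$. So Lemma~\ref{lem:smooth} gives $\tilde P_\zeta/\tilde P=-\zeta+O(1/n)$ and
\[
  \frac{\tilde P_\theta}{\tilde P}=\theta+\frac{\tau(\zeta^3-3\zeta)-\bar a\zeta}s+O(n^{-3/2}),
  \qquad
  \frac{\tilde V_\theta}{\tilde V_\zeta}=-\frac{\tau(\zeta^2-1)-\bar b}s+O(n^{-3/2}).
\]
Hence $F_\theta=(2+o(1))I(\alpha^*)\big(\theta-\chi\zeta/s+O(n^{-3/2})\big)$, where $\chi:=2\tau+\bar a-\bar b$. Substituting $\zeta/s=(c-\theta pn)/(pqn)+O(n^{-3/2})$, we obtain
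\begin{equation}\label{eq:critical}
  F_\theta(\theta^*,\alpha^*)=\frac{(4+o(1))I(\alpha^*)}n\Big(1+\frac\chi q\Big)\Big(k^*-\frac n2-\frac{\chi c^*}{2p(q+\chi)}+o(1)\Big).
\end{equation}
Up to $O(1/n)$, we have $\bar a=(1+\rho^2)/(1-\rho^2)$ and $\bar b=\rho/(1-\rho)$, so that $\bar a-\bar b=q$ and $\chi=(1+p)/3$. By the choice of $k^*$, the last factor in \eqref{eq:critical} has absolute value at most $1/2+o(1)$. The middle factor is $(4-2p)/(3q)+o(1)\le2+o(1)$.
\end{proof}

\paragraph{The energy.} Let $\nu_r$ be the value of $\alpha_r-\alpha$ at $\cH^*$, which is $O(n^{-1/2})$. Choose the affine part of $J$ so that $J(\alpha^*)=P(\cH^*)$ and $J'(\alpha^*)=F_t(\theta^*,\alpha^*)$. Then $E(\cH^*)=0$, and by \eqref{eq:F},
\begin{equation}\label{eq:J}
  J(t)=2I(t)-(t-\alpha^*)^2/10+o(1)\quad\text{uniformly on }[0,1].
\end{equation}
Let $\A$ be any shifted family of minimum energy, so that $E(\A)\le0$. We show in three steps that $\A=\cH^*$.

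\paragraph{Step 1: $\A$ is symmetric.} By \eqref{eq:pair}, $\abs{\alpha_{r+1}-\alpha_r}\le\sigma_r+\sigma_{r+1}$. Moreover
\[
  \alpha_R-\alpha=\frac1N\sum_{r<R}\abs{\B_n(r)}(\alpha_{r+1}-\alpha_r)
  \quad\text{and}\quad \abs{\B_n(r)}=O(N_r).
\]
Thus $\alpha_r-\alpha=O(\abs{\bd\A}/N)=O(P/\sqrt n)$ for $r\in W$. Since also $\abs{\alpha_r-\alpha}\le1$, the last term of the energy is $O(n^{-1/4}(P+1))$. So $E\le0$ gives $0\le P\le J(\alpha)+o(1)$. By \eqref{eq:J}, $\alpha$ is bounded away from $0$ and $1$, and $P\le2I(\alpha)+o(1)$. Consequently $\alpha_r-\alpha=O(n^{-1/2})$ for $r\in W$, and Theorem~\ref{thm:symmetry} applies. Let $k$ be the integer it provides.

\paragraph{Step 2: $\A$ is a half-space.} Being shifted and symmetric, each layer of $\A$ is given by a lower bound on $\ell_k$. Choose $c\not\equiv R\pmod 2$ such that $\cH:=\cH(k,c)\cap\B_n(R)$ has $\cH_R=\A_R$. Since $\alpha_R$ is bounded away from $0$ and $1$, Chebyshev's inequality gives $\zeta=O(1)$.

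Suppose that $D:=\abs{\A\triangle\cH}/N>0$. By Lemma~\ref{lem:grid}, $\abs{\bd\A}-\abs{\bd\cH}=\Omega(ND)$, and in particular $D=O(n^{-1/2})$. We claim that
\begin{equation}\label{eq:slack}
  \Lambda(\A)\le\abs{\bd\A}-\abs{\bd\cH}+o(ND).
\end{equation}
If $\A$ and $\cH$ agree on all layers $r\ge R-2L$, then $\Lambda(\A)=0$ and we are done. Otherwise they differ on a whole cell next to the threshold in one of these layers, so $D=\Omega(n^{-1/2})$ by Lemma~\ref{lem:smooth}. For each fixed $d$, the bound $D=O(n^{-1/2})$ and the same lemma show that their thresholds in layer $R-d$ differ by $O(1)$. By \eqref{eq:half-shadow}, their values of $\delta^\pm_{R-d}$ then agree up to a factor $1+o(1)$. For any longer progression $T'=\{R-1,R-3,\dots,R-2L'+1\}$ with $L'$ fixed, \eqref{eq:pair} now gives
\[
  \abs{\bd\A}-\Lambda(\A)\ge\sum_{r\in T'}N_r\big(\delta_{r+1}^-(\A)+\delta_r^+(\A)\big)
  =(1+o(1))\sum_{r\in T'}\abs{\bd\cH\cap\cS_n(r)}.
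\]
The last sum is $\abs{\bd\cH}-O(\rho^{2L'}N/\sqrt n)$. As $L'$ is arbitrary, \eqref{eq:slack} follows.

By \eqref{eq:slack}, $P(\A)-P(\cH)=\Omega(\sqrt nD)$. The other terms of $E(\A)$ and $E(\cH)$ differ by $O(n^{1/4}D)$. This contradicts minimality, so $\A=\cH$.

\paragraph{Step 3: $\A=\cH^*$.} By \eqref{eq:F} and \eqref{eq:J},
\[
  0\ge E(\A)=2I(\alpha)\big((1-\theta^2)^{-1/2}-1\big)+(\alpha-\alpha^*)^2/10+o(1).
\]
So $\Delta\theta:=\theta-\theta^*$ and $\Delta\alpha:=\alpha-\alpha^*$ tend to $0$. By Lemma~\ref{lem:smooth}, $\alpha_r-\alpha-\nu_r=O(n^{-1/2})(\abs{\Delta\theta}+\abs{\Delta\alpha})+O(n^{-10})$. Expanding $F-J$ to second order at $(\theta^*,\alpha^*)$ gives
\begin{equation}\label{eq:taylor}
  E(\A)=F_\theta(\theta^*,\alpha^*)\Delta\theta+(1+o(1))\Big(I(\alpha^*)(\Delta\theta)^2+\frac{(\Delta\alpha)^2}{10}\Big)+O(n^{-10}).
\end{equation}
Write $j:=k-k^*$, so that $\Delta\theta=2j/n$. If $\abs j\ge3$, then Claim~\ref{cl:critical} makes \eqref{eq:taylor} positive. If $\abs j\le2$, then $\zeta$ differs from its value at $\cH^*$ by $(c-c^*-2pj)/s+O(1/n)$. Here $c-c^*$ is even and $p\in[\eps,1/2-\eps]$. So, unless $(k,c)=(k^*,c^*)$, we have $\abs{\Delta\alpha}=\Omega(n^{-1/2})$, and \eqref{eq:taylor} is again positive. Thus $\A=\cH^*$, and the minimum energy is $0$.

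\paragraph{Conclusion.} Let $\F\subseteq\B_n(R)$ satisfy $\abs\F=\abs{\cH^*}$ and $\abs{\bd\F}\le\abs{\bd\cH^*}$. Apply shifts until a shifted family $\A$ is reached. Since $\Lambda\ge0$,
\[
  E(\A)\le\frac{\sqrt{pqn}}M\big(\abs{\bd\A}-\abs{\bd\cH^*}\big)\le0 .
\]
Hence $\A=\cH^*$. It follows that $\abs{\bd\F}=\abs{\bd\cH^*}$ and that none of the shifts changed the size of the boundary. Applying Lemma~\ref{lem:unshift} to them in reverse order shows that $\F$ is a copy of $\cH^*$.
\end{proof}

\section{Optimal sets in a single layer}\label{sec:layer}

In both proofs we put $R:=r+1$ and $p:=R/n$, and we use only half-spaces with $c\equiv r\pmod2$. We keep the notation $\cH^*,k^*,c^*,\theta^*,\alpha^*$ of Section~\ref{sec:ball}. Once $F$ is given, we choose $\nu_r$ and $J$ as we did there.

\begin{proof}[Proof of Theorem~\ref{thm:johnson}]
The change in $p$ moves the real number in the statement by $o(1)$. Take $U=W=\{r,r+1\}$, $\alpha:=\alpha_r$ and
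\[
  P:=\sqrt{pqn}\,\big(0.9(\delta_{r+1}^-+\delta_r^+)+0.1\sigma_r+\sigma_{r+1}\big).
\]
The closed neighborhood of $\F\subseteq\cS_n(r)$ in the Johnson graph is $\bd^-\bd^+\F$. So the perimeter of $\F\cup\bd^+\F$ is $\sqrt{pqn}$ times the density of the boundary of $\F$ in that graph. Half-spaces, restricted to the two layers, have this form. In particular we regard $\cH^*$ as a family on both layers. For half-spaces, $\tilde P=\sqrt{pqn}\,h_1$ and $\tilde\alpha=v_1-h_1/2$, so \eqref{eq:F} and \eqref{eq:J} hold.

Let $\A$ be a shifted minimizer of the energy. Since $\abs{\alpha_{r+1}-\alpha_r}\le\sigma_r+\sigma_{r+1}=O(P/\sqrt n)$, Step~1 goes through. In particular, $\alpha_{r+1}-\alpha_r=O(n^{-1/2})$.

For Step~2, let $\cH$ be the half-space with $\cH_r=\A_r$. The thresholds of $\A$ and $\cH$ in layer $r+1$ differ by $O(1)$. So their values of $\delta^-_{r+1}+\delta^+_r$ differ by $o(n^{-1/2})$. For $\cH$, we have $0.1\sigma_r+\sigma_{r+1}=(0.1+o(1))h_1$. For $\A$, we have $\sigma_r\ge(2-o(1))h_1$ if $\A_{r+1}\supsetneq\cH_{r+1}$, and $\sigma_{r+1}\ge(1-o(1))h_1$ if $\A_{r+1}\subsetneq\cH_{r+1}$. In both cases $P(\A)\ge P(\cH)+\Omega(1)$, while the other terms of the energy differ by $o(1)$. Hence $\A=\cH$.

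For Step~3, formula \eqref{eq:critical} holds with $\bar a=\bar b=1$, that is, with $\chi=2(2p-1)/3$. Then
\[
  \frac{\chi}{2p(q+\chi)}=-\frac{1-2p}{p(1+p)}
  \quad\text{and}\quad
  1+\frac\chi q=\frac{1+p}{3q}\le1+o(1).
\]
So $\abs{F_\theta(\theta^*,\alpha^*)}\le(2+o(1))I(\alpha^*)/n$, and \eqref{eq:taylor} is positive for $\abs j\ge2$. If $\abs j\le1$ and $(k,c)\ne(k^*,c^*)$, then $\abs{c-c^*-2pj}\ge2\eps-o(1)$, and it is positive as before. Thus $\A=\cH^*$.

Finally, suppose that $\F\subseteq\cS_n(r)$ has size $\abs{\cH^*_r}$ and no larger boundary than $\cH^*_r$. Shift it to a shifted family $\F'$. Then $\F'\cup\bd^+\F'$ is shifted and has energy at most $0$, so $\F'=\cH^*_r$. Lemma~\ref{lem:unshift} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:shadow}]
By \eqref{eq:half-shadow} and Lemma~\ref{lem:smooth}, the values of $\sqrt{pqn}\,\delta^\pm_r$ on half-spaces are given, up to $O(n^{-10})$, by smooth functions
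\[
  F^\pm(\theta,t)=I(t)\,\omega(\theta)^{\pm1}+O(n^{-1/2}),\quad\text{where }\omega(\theta):=\sqrt{\frac{1+\theta}{1-\theta}} .
\]
Choose $\lambda>0$ such that $F:=\lambda F^-+\lambda^{-1}F^+$ has $F_\theta(\theta^*,\alpha^*)=0$. Then $\lambda=\omega(\theta^*)+o(1)$. So $F$ converges, with its derivatives, to $I(t)\psi(\theta)$ for a function $\psi$ whose minimum value $2$ is attained only at $\lim\theta^*$, where $\psi''>0$.

Take $U=W=\{r\}$ and $P:=\sqrt{pqn}\,(\lambda\delta_r^-+\lambda^{-1}\delta_r^+)$. Then $xy=1$, the last term of the energy vanishes, and \eqref{eq:J} holds. As in Step~1, Theorem~\ref{thm:symmetry} applies to any shifted minimizer $\A$, which is therefore a half-space. As in Step~3, $\Delta\theta$ and $\Delta\alpha$ tend to $0$, and
\[
  0\ge E(\A)\ge\Omega\big((\Delta\theta)^2+(\Delta\alpha)^2\big)-O(n^{-10}).
\]
This forces $k=k^*$, and then $c=c^*$.

Put $\mu:=\lambda^{-2}N_{r-1}/N_{r+1}$. A family of size $\abs{\cH^*}$ that violates the asserted inequality has energy at most $0$. So shifting turns it into $\cH^*$ without changing the size of either shadow. By Lemma~\ref{lem:unshift}, it is a copy of $\cH^*$.
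\end{proof}

\section{Symmetry of minimizers}\label{sec:symmetry}

We use Hoeffding's inequality \cite{Hoeffding} in the following form. If $X$ is uniform in $\cS_n(r)$, then
\begin{equation}\label{eq:hoeffding}
  \Pr\big(\big\lvert\abs{X\cap[m]}-mr/n\big\rvert\ge t\big)\le2e^{-2t^2/m}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:symmetry}]
Let $k$ be the largest integer such that $\A$ is invariant under permutations of $[k]$. Let $k'$ be the smallest integer such that $\A$ is invariant under permutations of $[n]\setminus[k']$. Since $0<\alpha_r<1$ for $r\in W$, we have $k<n$. The transposition of $k$ and $k+1$ does not preserve $\A$, so $k\le k'$. Put $\kappa:=k/n$ and $\kappa':=k'/n$. We must show that $k=k'$ and that $\kappa$ is bounded away from $0$ and $1$.

The map $X\mapsto\{n+1-v:v\notin X\}$ takes shifted families to shifted families. It exchanges $p$ with $q$, lower with upper shadows, $x$ with $y$, and $k$ with $n-k'$. So each statement about the block $[k]$ has a \emph{dual} statement about the block $[n]\setminus[k']$.

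\paragraph{The random move.} Put $m:=k+1$, and let $t$ be uniform in $\{0,\dots,k\}$. Define a maximal chain $C_0\subset\dots\subset C_m$ of subsets of $[m]$ by
\[
  C_i:=[i]\ \text{ for }i\le t,\qquad C_i:=[i-1]\cup\{m\}\ \text{ for }i>t.
\]
Put $\pi(X):=C_{\abs{X\cap[m]}}\cup(X\setminus[m])$, and write $\F^t:=\pi^{-1}(\F)$ for any family $\F$.

The map $\pi$ preserves sizes and inclusions. Hence $\bd^\pm(\A_r^t)\subseteq(\bd^\pm\A_r)^t$, and the same holds for closed neighborhoods in $Q_n$. Since $\Pr(m\in C_i)=i/m$, we have $\EE\abs{\F^t}=\abs\F$ whenever $\F$ is invariant under permutations of $[k]$. So passing from $\A$ to $\A^t$ preserves every $\alpha_r$ in expectation, and increases no $\sigma_r$ or $\delta_r^\pm$ in expectation.

The lower shadows in fact decrease. For $1\le i\le k$, put
\[
  \G_{r,i}:=\big\{Z\subseteq[n]\setminus[m]:\ [i]\cup Z\in\A_r,\ [i-1]\cup\{m\}\cup Z\notin\A\big\},
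\]
and put $u_{r,i}:=\binom mi\abs{\G_{r,i}}/N_r$ and $u_r:=\sum_iu_{r,i}$. Suppose that $t=i-1$, that $\abs{X\cap[m]}=i-1$, and that $Z:=X\setminus[m]\in\G_{r,i}$. Then $\pi(X)=[i-1]\cup Z\in\bd^-\A_r$. For every $v\notin X$, the set $\pi(X\cup\{v\})$ has the form $[i-1]\cup Z\cup\{v'\}$ with $v'\ge m$, and it lies outside $\A$ because $\A$ is shifted. So $X$ belongs to $(\bd^-\A_r)^t$ but not to $\bd^-(\A_r^t)$. Counting these sets gives, for $r\in W$,
\begin{equation}\label{eq:gain}
  \EE\,\delta_r^-(\A^t)\le\delta_r^--g_r,\quad\text{where }
  g_r:=\frac1m\cdot\frac{n-r+1}r\sum_i\frac i{m-i+1}\,u_{r,i}.
\end{equation}
Since $\A$ is shifted, the change in the density of layer $r$ is
\begin{equation}\label{eq:xi}
  \xi_r:=\alpha_r(\A^t)-\alpha_r=\sum_iu_{r,i}\Big(\mathbf 1_{t\ge i}-\frac{m-i}m\Big),
\end{equation}
so $\abs{\xi_r}\le u_r$. Put $\xi:=\sum z_r\xi_r$, and let $\norm\cdot$ be the $L^2$ norm with respect to $t$. All these variables have mean $0$. By minimality, $\EE E(\A^t)\ge E(\A)$, and therefore
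\begin{equation}\label{eq:stable}
  \sqrt{pqn}\sum_{r\in W}x_rg_r+n^{1/4}\sum_{r\in W}\norm{\xi_r-\xi}^2\le J(\alpha)-\EE J(\alpha+\xi)=O(\norm\xi^2).
\end{equation}
The last estimate uses that $\alpha$ is bounded away from $0$ and $1$.

Write $\deg_r(v)$ for the number of members of $\A_r$ that contain $v$. This is nonincreasing in $v$.

\begin{claim}\label{cl:typical}
We have $k=\Omega(n^{1/4})$, and there is $u=\Omega(n^{-3/2})$ such that $\norm\xi^2\sim pqu^2$ and, for all $r\in W$,
\[
  \norm{\xi_r-\xi}=o(u),\quad u_r\sim u,\quad g_r\ge(1-o(1))\frac uk,\quad \deg_r(k)-\deg_r(k+1)\sim pquN_r .
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:typical}]
If $\xi$ vanished identically, then so would $\xi_r$ for $r\in W$, by \eqref{eq:stable}. Comparing $t=k$ with $t=0$ would give $u_r=0$ for $r\in W$ and $\sum z_ru_r=0$. Then every $\G_{r,i}$ would be empty, contrary to the choice of $k$. So $\norm\xi>0$. By \eqref{eq:stable}, $\norm{\xi_r-\xi}=o(\norm\xi)$, and hence $\norm{\xi_r}\sim\norm\xi$, for all $r\in W$.

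Pick $r_0\in W$ with $x_{r_0}=\Omega(1)$, and put $u:=u_{r_0}$. Then $0<\norm\xi=O(u)$, and $g_{r_0}=\Omega(u/m^2)$. So \eqref{eq:stable} gives $u=\Omega(\sqrt n/m^2)$. Since $u\le1$ and $m\le n$, we get $m=\Omega(n^{1/4})$ and $u=\Omega(n^{-3/2})$.

Let $r\in W$. The number $u_{r,i}$ is at most the probability that a uniform $r$-set meets $[m]$ in $i$ elements. By \eqref{eq:hoeffding}, the indices with $\abs{i-mr/n}\ge m^{2/3}$ contribute $O(n^{-10})$ to $u_r$. All other indices have $i\sim pm$. Hence \eqref{eq:xi} gives $\norm{\xi_r}=(\sqrt{pq}+o(1))u_r+O(n^{-10})$, which shows that $\norm\xi\sim\sqrt{pq}\,u$ and $u_r\sim u$. The bound on $g_r$ follows in the same way from \eqref{eq:gain}. The last assertion follows from
\[
  \deg_r(k)-\deg_r(k+1)=\sum_i\binom{k-1}{i-1}\abs{\G_{r,i}}=N_r\sum_i\frac{i(m-i)}{m(m-1)}\,u_{r,i}.\qedhere
\]
\end{proof}

Dually, $n-k'=\Omega(n^{1/4})$, and there is $u'=\Omega(n^{-3/2})$ with $\deg_r(k')-\deg_r(k'+1)\sim pqu'N_r$ for $r\in W$. If $k=k'$, then $u\sim u'$.

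\begin{claim}\label{cl:shadows}
If $k<k'$, then for all $r\in W$,
\[
  \delta_r^-\ge(1-o(1))\big((1-\kappa)u+(1-\kappa')u'\big)
  \quad\text{and}\quad
  \delta_r^+\ge(1-o(1))(\kappa u+\kappa'u').
\]
If $k=k'$, then the same holds without the terms involving $u'$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:shadows}]
By duality, it suffices to treat $\delta_r^-$. Since the degrees are nonincreasing,
\begin{equation}\label{eq:degrees}
  \Sigma:=\sum_{v\in[n]}\big(\deg_r(1)-\deg_r(v)\big)\ge\sum_{h\in\{k,k'\}}(n-h)\big(\deg_r(h)-\deg_r(h+1)\big).
\end{equation}
For $Z\in\bd^-\A_r$, let $f(Z)$ be the number of $v\notin Z$ with $Z\cup\{v\}\notin\A$. Double counting gives
\[
  \sum_Zf(Z)=(n-r+1)\abs{\bd^-\A_r}-r\abs{\A_r}=rN_r\delta_r^-.
\]
For $w\in[k]$, we have $\deg_r(w)=\deg_r(1)$. So $\deg_r(1)-\deg_r(v)$ is the number of $(r-1)$-sets $Z$ avoiding $v$ and $w$ such that $Z\cup\{w\}\in\A$ and $Z\cup\{v\}\notin\A$. Averaging over $w\in[k]$ and using \eqref{eq:hoeffding}, we obtain
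\[
  \Sigma\le\sum_{Z\in\bd^-\A_r}\frac{\abs{[k]\setminus Z}}k\,f(Z)\le(q+o(1))\,rN_r\delta_r^-+O(n^{-10})\,rN_r .
\]
Compare this with \eqref{eq:degrees}. The error term is negligible because $(1-\kappa)u=\Omega(n^{-5/2})$.
\end{proof}

Since $P=O(1)$, Claim~\ref{cl:shadows} shows that $u$ and $u'$ are $O(n^{-1/2})$. This lets us sharpen \eqref{eq:stable}. Put
\[
  \gamma:=-\frac{J''(\beta)}2=\frac1{I(\beta)}+\frac1{10}.
\]
Fix $r\in W$ and $\eta>0$. As $\abs{\xi_r}\le u_r\to0$, the event $\abs\xi>\eta$ implies $\abs\xi\le2\abs{\xi-\xi_r}$ for large $n$. So this event contributes $o(u^2)$ to $\EE\xi^2$. Since $\eta$ is arbitrary, Taylor's theorem gives
\[
  J(\alpha)-\EE J(\alpha+\xi)\le(\gamma+o(1))pqu^2.
\]
By Claim~\ref{cl:typical}, the left-hand side of \eqref{eq:stable} is at least $(1-o(1))\sqrt{pqn}\,xu/k$. This yields the first of the following bounds, and the second is its dual:
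\begin{equation}\label{eq:heavy}
  \sqrt{pqn}\,u\ge(1-o(1))\frac x{\gamma\kappa},
  \qquad
  \sqrt{pqn}\,u'\ge(1-o(1))\frac y{\gamma(1-\kappa')}.
\end{equation}
In particular, $\kappa$ and $1-\kappa'$ are bounded away from $0$.

Suppose that $k<k'$. Combining Claim~\ref{cl:shadows} with \eqref{eq:heavy}, and using $\kappa\le\kappa'$ and the AM--GM inequality, we get
\[
  \gamma P\ge(1-o(1))\Big(x^2\,\frac{1-\kappa}\kappa+2xy+y^2\,\frac{\kappa'}{1-\kappa'}\Big)\ge4xy-o(1)\ge2.4-o(1).
\]
However, our hypothesis gives $\gamma P\le2+I(\beta)/5+o(1)\le2.08+o(1)$. This contradiction shows that $k=k'$.
\end{proof}

\section{Uniqueness}\label{sec:unique}

\begin{proof}[Proof of Lemma~\ref{lem:unshift}]
Rename the copy $s_{ij}\A$ as $\cH$. It is defined by an inequality $\ell>c$, where $\ell$ is a linear form with coefficients $\pm1$; we call an element positive or negative according to its coefficient. In the single-layer cases, take $c\equiv r\pmod2$. We may assume that $\A\ne\cH$. Then $i$ is positive and $j$ is negative.

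Let $\G$ consist of the sets $Z\subseteq[n]\setminus\{i,j\}$ with $Z\cup\{i\}\in\cH$ and $Z\cup\{j\}\notin\cH$. For each $Z\in\G$, exactly one of these two sets is in $\A$, and we color $Z$ by $i$ or $j$ accordingly. Elsewhere $\A$ agrees with $\cH$. It suffices to show that the coloring is constant, since $\A$ is then the image of $\cH$ under the transposition of $i$ and $j$.

Let $\Gamma$ denote the closed neighborhood or, for Theorem~\ref{thm:shadow}, either shadow. We have $\Gamma\cH\subseteq s_{ij}\Gamma\A$, and the two sides have equal size. So for $Y\subseteq[n]\setminus\{i,j\}$,
\begin{equation}\label{eq:both}
  Y\cup\{i\}\in\Gamma\A\ \text{ and }\ Y\cup\{j\}\in\Gamma\A\quad\Longrightarrow\quad Y\cup\{j\}\in\Gamma\cH .
\end{equation}

\paragraph{Case 1: Hamming balls.} Here $\G$ is defined by $\abs Z\le R-1$ and $\ell(Z)\in\{c,c+1\}$. Suppose that two adjacent members of $\G$ have different colors, and let $Y$ be the one with $\ell(Y)=c$. Then $Y$ violates \eqref{eq:both}, because $\ell(Y\cup\{j\})=c-1$. It remains to observe that $\G$ is connected. Indeed, $\G$ is a staircase of at least three cells whose steps alternate between the two coordinates, and any three consecutive cells induce a connected subgraph of $Q_n$.

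\paragraph{Case 2: a single layer.} Here $\G$ is defined by $\abs Z=r-1$ and $\ell(Z)=c+1$. If the coloring is not constant, then some $Z,Z'\in\G$ of different colors differ by an exchange of two elements of the same sign.

For Theorem~\ref{thm:shadow}, take $Y:=Z\cap Z'$ and $\Gamma=\bd^-$ if these elements are positive. Take $Y:=Z\cup Z'$ and $\Gamma=\bd^+$ if they are negative. Then $\ell(Y\cup\{j\})=c-1$, whereas $\ell\ge c+1$ on both shadows of $\cH$. This contradicts \eqref{eq:both}.

For Theorem~\ref{thm:johnson}, add to $Z\cap Z'$ a new negative element other than $j$ in the first case, and remove a positive element from $Z\cup Z'$ in the second. The resulting set $Y$ is adjacent to both $Z$ and $Z'$ in the Johnson graph on $(r-1)$-sets. It has $\ell(Y\cup\{j\})=c-2$, whereas $\ell\ge c$ on $\Gamma\cH$. This again contradicts \eqref{eq:both}.
\end{proof}

\begin{thebibliography}{99}

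\bibitem{AK} R.~Ahlswede and L.~H. Khachatrian. A pushing-pulling method: new proofs of intersection theorems. \emph{Combinatorica}, 19:1--15, 1999.

\bibitem{BBJ} M.~Barchiesi, A.~Brancolini, and V.~Julin. Sharp dimension free quantitative estimates for the Gaussian isoperimetric inequality. \emph{Ann. Probab.}, 45:668--697, 2017.

\bibitem{Bashov} M.~Bashov. Nonexistence of a Kruskal--Katona type theorem for double-sided shadow minimization in the Boolean cube layer. \emph{Acta Univ. Sapientiae Inform.}, 5:53--62, 2013.

\bibitem{BL} B.~Bollob\'as and I.~Leader. Isoperimetric problems for $r$-sets. \emph{Combin. Probab. Comput.}, 13:277--279, 2004.

\bibitem{CEK} D.~Christofides, D.~Ellis, and P.~Keevash. An approximate isoperimetric inequality for $r$-sets. \emph{Electron. J. Combin.}, 20(4):P15, 2013.

\bibitem{DSV} V.~Diego, O.~Serra, and L.~Vena. On a problem by Shapozenko on Johnson graphs. arXiv:1604.05084.

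\bibitem{Frankl} P.~Frankl. The shifting technique in extremal set theory. In \emph{Surveys in Combinatorics 1987}, London Math. Soc. Lecture Note Ser. 123, pages 81--110, 1987.

\bibitem{Harper} L.~H. Harper. Optimal numberings and isoperimetric problems on graphs. \emph{J. Combin. Theory}, 1:385--393, 1966.

\bibitem{Hoeffding} W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem{JY} Z.~Jiang and A.~Yehudayoff. An isoperimetric inequality for Hamming balls and local expansion in hypercubes. arXiv:1807.00626.

\bibitem{LWZZ} H.~Lin, G.~Wang, J.~Zhang, and W.~Zhou. Large tight components and Dirac thresholds for tight Hamilton cycles. arXiv:2610.38560.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:smooth}}\label{sec:stirling}

\begin{proof}[Proof of Lemma~\ref{lem:smooth}]
We allow $\theta$ and $\zeta$ to be complex. Let $\theta$ range over a thin neighborhood of a compact subinterval of $(-1,1)$, chosen so that $\abs{\arg s}\le\pi/8$, and let $\abs\zeta\le\log^2n$. With $k=(1+\theta)n/2$ and $c=\theta R+s\zeta$, define
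\[
  h_d:=\binom k{(R-d+c)/2}\binom{n-k}{(R-d-c)/2}\bigg/\binom n{R-d}
\]
by means of the Gamma function. This function is holomorphic, and it takes the value required in (a).

Put $y:=s\zeta/2$. When $d=0$, the factorials that involve $\zeta$ are $(m_i\pm y)!$, where $m_1=pk$ and $m_2=q(n-k)$ take the plus sign, while $m_3=qk$ and $m_4=p(n-k)$ take the minus sign. With these signs,
\[
  \sum\pm\log m_i=0,\qquad\sum\frac1{m_i}=\frac4{s^2},\qquad
  \sum\frac{\pm1}{m_i}=\frac{12\tau\theta}{s^2},\qquad\sum\frac{\pm1}{m_i^2}=\frac{48\tau\theta}{s^4}.
\]
Stirling's series gives
\[
  \log(m+y)!=\log m!+y\log m+\frac{y^2+y}{2m}-\frac{y^3}{6m^2}+\cdots,
\]
where the omitted terms have order $1/n$ or smaller for bounded $\zeta$. Summing over the four factorials yields the main term and the $n^{-1/2}$ term of $h_0$. For general $d$, the four arguments are shifted by $-d/2$, $d/2$, $d/2$ and $-d/2$. The terms in $\log m_i$ that this creates are cancelled by the change in $\binom n{R-d}$, and the only new term of order $n^{-1/2}$ is
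\[
  \frac{yd}{2pq}\Big(\frac1k-\frac1{n-k}\Big)=-\frac{\theta d\zeta}s .
\]
Keeping one more order gives the expansion of $h_d$ in (b), with relative error $O((1+d+\abs\zeta)^9n^{-3/2})$. Here $e_d$ is a polynomial in $d$ and $\zeta$ whose coefficients depend on $p$ and holomorphically on $\theta$.

The variable $\zeta$ enters the arguments only through $\sqrt n\,\zeta$, so the coefficient $e_d$ of $1/n$ is even in $\zeta$. Since $h_d(-\theta,-\zeta)=h_d(\theta,\zeta)$, it is then even in $\theta$ as well.

For bounded $\zeta$, define
\[
  v_d(\theta,\zeta):=\sum_th_d(\theta,\zeta+t/s).
\]
The sum runs over the integers $0\le t\le\sqrt n\log n$ with $t\not\equiv d\pmod2$, and the term $t=0$ is halved when it is present. Part (a) follows from \eqref{eq:hoeffding}.

The sum is a midpoint rule (for even $d$) or a trapezoid rule (for odd $d$) with step $2/s$, along a ray on which $\varphi$ has Gaussian decay. Apply the Euler--Maclaurin formula to each term in the expansion of $h_d$. The integrals give the stated terms of $v_d$, because
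\[
  \int_\zeta^\infty(z^3-3z)\varphi(z)\,dz=(\zeta^2-1)\varphi(\zeta)
  \quad\text{and}\quad
  \int_\zeta^\infty z\varphi(z)\,dz=\varphi(\zeta).
\]
The terms of order $1/n$ are $n^{-1}\int_\zeta^\infty e_d\varphi$ and a constant multiple of $\varphi'(\zeta)/s^2$. Both are even in $\theta$. The remainder is $O((d+1)^9n^{-3/2})$.

All the error terms are holomorphic, so Cauchy's estimates give the same bounds for their derivatives on compact real sets.
\end{proof}

\end{document}
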